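\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Quasiconformality and quasisymmetry in varying dimension]{Metric quasiconformality implies quasisymmetry in spaces of varying dimension}
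\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a metrically quasiconformal homeomorphism is quasisymmetric whenever its source and target support a suitable Poincar\'e inequality and, at each point, the measure of a ball behaves like a power of the radius on each of boundedly many ranges of scales. The powers and the ranges may vary from point to point, and need not match between the two spaces. This extends the theorem of Heinonen and Koskela beyond Ahlfors regular spaces. It shows that metric quasiconformality and local quasisymmetry are equivalent on all sub-Riemannian manifolds of dimension at least two, equiregular or not. We also prove that doubling is not enough: for every $H>1$ there is an $H$-quasiconformal, non-quasisymmetric homeomorphism from an Ahlfors regular space onto a doubling, linearly locally connected space, both supporting a $(1,p)$-Poincar\'e inequality for every $p>1$.
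\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a homeomorphism between metric spaces $(X,d)$ and $(Y,d_Y)$. Its distortion at the point $x\in X$ and the scale $r>0$ is $H_f(x,r):=L_f(x,r)/l_f(x,r)$, where
\begin{align*}
L_f(x,r)&:=\sup\{d_Y(f(z),f(x))\colon d(z,x)\le r\},\\
l_f(x,r)&:=\inf\{d_Y(f(z),f(x))\colon d(z,x)\ge r\}.
\end{align*}
We put
\[
H_f(x):=\limsup_{r\to0}H_f(x,r),\qquad h_f(x):=\liminf_{r\to0}H_f(x,r),
\]
and call $f$ (metrically) \emph{quasiconformal} if $H_f$ is bounded. It is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
\[
\frac{d_Y(f(x),f(y))}{d_Y(f(x),f(z))}\le\eta\left(\frac{d(x,y)}{d(x,z)}\right)
\]
for all distinct $x,y,z\in X$. The first condition is infinitesimal. The second involves all scales, and it is the one that yields H\"older continuity, compactness, and closure under inverses and compositions.

That the first condition implies the second is one of the basic facts of the theory. In $\R^n$, $n\ge2$, it goes back to Gehring \cite{Ge}. Heinonen--Koskela proved it in Carnot groups \cite{HK1}, and then for mappings between Ahlfors $Q$-regular spaces, $Q>1$, supporting a $(1,Q)$-Poincar\'e inequality \cite{HK2}; in the target, linear local connectivity can replace the Poincar\'e inequality. Balogh--Koskela--Rogovin \cite{BKR} showed that a bound on $h_f$ suffices in this setting. See also Williams \cite{Wi}, and Esmayli--Koskela--Nguyen \cite{EKN} for recent work on exceptional sets.

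In these theorems on quasisymmetry the spaces have a single dimension, the same at all points and all scales. Lahti--Zhou \cite{LZ1,LZ2} showed that Sobolev regularity, and one of the two modulus inequalities, survive when Ahlfors regularity is replaced by pointwise conditions. Their results are one-sided and do not address quasisymmetry. Even for smooth sub-Riemannian manifolds, the implication appears to have been known only in the equiregular case (see Margulis--Mostow \cite{MM} and \cite{HK2}), and in special cases that can be reduced to it by a quasisymmetric change of metric. This is how Ackermann \cite{Ac} and Gartland--Jung--Romney \cite{GJR} treat Grushin planes, using a mapping found by Meyerson \cite{Me}. In general no such reduction exists; see Example \ref{ex:grushin}.

We prove the implication for spaces whose dimension depends on both the point and the scale.

\begin{definition}\label{def:pbg}
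A complete unbounded metric measure space $(X,d,\mu)$, in which balls have positive and finite measure, has \emph{piecewise bounded geometry} if there are $1<Q_-\le Q_+<\infty$, $m\in\N$ and $A\ge1$ such that the following hold.
\begin{itemize}
\item[(1)] For every $x\in X$ there are scales $0=t_0(x)\le t_1(x)\le\dots\le t_m(x)=\infty$ and exponents $Q_1(x),\dots,Q_m(x)\in[Q_-,Q_+]$ with
\begin{equation}\label{eq:piecewise}
A^{-1}\Big(\frac rt\Big)^{Q_k(x)}\le\frac{\mu(B(x,r))}{\mu(B(x,t))}\le A\Big(\frac rt\Big)^{Q_k(x)}
\end{equation}
whenever $0<r\le t<\infty$ and $r,t\in[t_{k-1}(x),t_k(x)]$.
\item[(2)] $X$ supports a $(1,Q_-)$-Poincar\'e inequality.
\end{itemize}
\end{definition}

No regularity in $x$ is required of the scales or the exponents. The spaces of \cite{HK2} correspond to $m=1$ and $Q_-=Q_+$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ have piecewise bounded geometry, with possibly different exponents and constants. Let $f\colon X\to Y$ be a homeomorphism such that $h_f\le H<\infty$ outside a countable set. Then $f$ is $\eta$-quasisymmetric, where $\eta$ depends only on $H$ and the constants of the two spaces. In particular, both $f$ and $f^{-1}$ are quasiconformal.
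\end{theorem}

Theorem \ref{thm:local} gives the corresponding statement for domains. The condition $Q_->1$ is needed, as any non-quasisymmetric diffeomorphism of $\R$ shows.

By a sub-Riemannian manifold we mean a connected smooth manifold with the Carnot--Carath\'eodory distance of finitely many smooth vector fields satisfying H\"ormander's condition. Neither equiregularity nor constant rank is assumed. The volume of a small ball is then comparable to a polynomial in the radius, and we obtain the following.

\begin{corollary}\label{cor:sr}
For a homeomorphism $f\colon M_1\to M_2$ between sub-Riemannian manifolds of dimension at least $2$, the following are equivalent:
\begin{itemize}
\item[(1)] every point has a neighborhood in which $h_f$ is bounded outside a countable set;
\item[(2)] $H_f$ is locally bounded;
\item[(3)] $H_{f^{-1}}$ is locally bounded;
\item[(4)] $f$ is locally quasisymmetric.
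\end{itemize}
If $M_1$ is compact, they are equivalent to the quasisymmetry of $f$.
\end{corollary}

Condition \eqref{eq:piecewise} implies that $\mu$ is doubling, and in much of analysis on metric spaces doubling and a Poincar\'e inequality are all that one needs. Here they are not enough, even if one of the spaces is Ahlfors regular and the distortion is close to $1$.

\begin{theorem}\label{thm:counter}
For every $H>1$ there are proper geodesic spaces $(X,d,\mu)$ and $(Y,d_Y,\nu)$, and a homeomorphism $f\colon X\to Y$, such that
\begin{itemize}
\item[(1)] $X$ and $Y$ support a $(1,p)$-Poincar\'e inequality for every $p>1$;
\item[(2)] $\mu$ is Ahlfors $3$-regular, while $\nu$ is doubling and
\[
\nu(B(y,r))\le C(r/t)^2\nu(B(y,t))\quad\text{for all }y\in Y\text{ and }0<r\le t;
\]
\item[(3)] $H_f\le H$ and $H_{f^{-1}}\le H$ at every point;
\item[(4)] $f$ is not quasisymmetric.
\end{itemize}
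\end{theorem}

By the proof of Lemma \ref{lem:escape}, conditions (1) and (2) make $Y$ linearly locally connected. Both spaces are locally Ahlfors $3$-regular in the non-uniform sense of \cite{LZ2}. Thus the bound on the number of changes of dimension cannot be dropped from Theorem \ref{thm:main}, for either the source or the target.

The proof of Theorem \ref{thm:main} has two parts. The modulus argument of Heinonen--Koskela needs only that the source have dimension at least $q$ and the target at most $q$. Moreover, it needs this only above the scales at which $f$ is already known to have bounded distortion, and $q$ may depend on the point. We prove this in Proposition \ref{prop:key}, following the scheme of \cite{HK1,HK2,BKR}. The second part is a double induction that climbs through the scales at which the two spaces change dimension. Where the target has the larger dimension, we apply the first part to $f^{-1}$. The spaces of Theorem \ref{thm:counter} are built from wormholes as in Laakso \cite{La}. We exploit the fact, due to Schioppa \cite{Sc}, that such spaces carry mutually singular measures supporting a Poincar\'e inequality.

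Section \ref{sec:defs} fixes notation, and Section \ref{sec:scales} studies the scales $t_k$. Section \ref{sec:prelim} contains connectivity and covering lemmas. Theorem \ref{thm:main} and Corollary \ref{cor:sr} are proved in Section \ref{sec:proofs}. Section \ref{sec:examples} gives examples and the proof of Theorem \ref{thm:counter}.

\section{Definitions and notation}\label{sec:defs}

The measures $\mu$ on $X$ and $\nu$ on $Y$ are Borel regular. Balls $B(x,r)$ are open, and $\overline B(x,r):=\{z\colon d(z,x)\le r\}$. We abbreviate
\[
V(x,r):=\mu(B(x,r)),\qquad V_Y(y,s):=\nu(B(y,s)).
\]
We write $a\approx b$ if $C^{-1}b\le a\le Cb$, where the constant $C$ may change from line to line.

A Borel function $g\ge0$ is an upper gradient of $u\colon X\to\R$ if $|u(x)-u(z)|\le\int_\gamma g\,ds$ for each rectifiable curve $\gamma$ from $x$ to $z$. The $(1,p)$-Poincar\'e inequality states that
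\begin{equation}\label{eq:PI}
\fint_{B(x,r)}|u-u_{B(x,r)}|\,d\mu\le C_Pr\Big(\fint_{B(x,\lambda r)}g^p\,d\mu\Big)^{1/p}
\end{equation}
for all balls, all locally integrable $u$ and all upper gradients $g$ of $u$. Here $u_B$ is the mean of $u$ over $B$, and $\lambda\ge1$.

We use the following known results, all of which are quantitative.
\begin{itemize}
\item[(F1)] A complete space with a doubling measure and a $(1,q)$-Poincar\'e inequality, $q>1$, is proper and bi-Lipschitz equivalent to a geodesic space \cite[Section 8.3]{HKST}. It supports a $(1,p)$-Poincar\'e inequality for some $1<p<q$ \cite{KZ}.
\item[(F2)] In a complete space with a doubling measure, it is enough to verify \eqref{eq:PI} for Lipschitz functions $u$ \cite{Ke}.
\item[(F3)] Let $f$ be an embedding of a path connected doubling metric space into a doubling metric space. If $d(x,y)\le d(x,z)$ implies $d_Y(f(x),f(y))\le\Lambda d_Y(f(x),f(z))$, then $f$ is quasisymmetric \cite[Theorem 10.19]{Hei}.
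\end{itemize}

A positive function $v$ is \emph{$(q,A)$-regular} on an interval $I\subset(0,\infty)$ if
\[
A^{-1}(r/t)^q\le v(r)/v(t)\le A(r/t)^q\quad\text{for all }r\le t\text{ in }I.
\]

\begin{definition}\label{def:domain}
Let $X$ be a length space and let $\Om\subset X$ be open, connected and not compact. Put $\delta(x):=\dist(x,X\setminus\Om)$, so that $\delta\equiv\infty$ if $\Om=X$. We call $\Om$ a \emph{regular domain} if there are $1<p<Q_-\le Q_+<\infty$, $m\in\N$ and $A,C_P,\lambda\ge1$ such that for every $x\in\Om$:
\begin{itemize}
\item[(1)] $\overline B(x,r)$ is compact and $0<V(x,r)<\infty$ for $0<r<\delta(x)$;
\item[(2)] there are $0=t_0(x)\le\dots\le t_m(x)=\delta(x)$ such that $V(x,\cdot)$ is $(q,A)$-regular on each $[t_{k-1}(x),t_k(x)]\cap(0,\delta(x))$, with some $q=Q_k(x)\in[Q_-,Q_+]$;
\item[(3)] \eqref{eq:PI} holds for Lipschitz functions $u$ whenever $\lambda r<\delta(x)$.
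\end{itemize}
The constants listed are called the \emph{data}.
\end{definition}

Multiplying the estimates in (2) gives
\begin{equation}\label{eq:growth}
A^{-m}\Big(\frac rt\Big)^{Q_+}\le\frac{V(x,r)}{V(x,t)}\le A^m\Big(\frac rt\Big)^{Q_-},\qquad0<r\le t<\delta(x).
\end{equation}
In particular, $\mu$ is doubling on balls well inside $\Om$, and
\begin{equation}\label{eq:nearby}
V(z,t)\approx V(x,t)\quad\text{if }d(x,z)\le t\le\delta(x)/10.
\end{equation}
Also by \eqref{eq:growth}, regularity of $V(x,\cdot)$ on an interval persists, with a larger constant, when the end points are moved by a bounded factor. Note that $\Om$, its open balls and its compact closed balls are connected, and that the first two are path connected.

\section{The transition scales}\label{sec:scales}

Let $\Om$ be a regular domain. The scales $t_k(x)$ may depend on $x$ in an arbitrary way, and we first replace them by Lipschitz functions. A function $\rho\colon\Om\to[0,\infty]$ is called $1$-Lipschitz if $\rho(x)\le\rho(z)+d(x,z)$ for all $x,z\in\Om$.

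\begin{lemma}\label{lem:scales}
There are $1$-Lipschitz functions $0=\rho_0\le\rho_1\le\dots\le\rho_m=\delta/10$ on $\Om$, and exponents $q_k(x)\in[Q_-,Q_+]$, such that $V(x,\cdot)$ is $(q_k(x),A')$-regular on $[\rho_{k-1}(x),\rho_k(x)]\cap(0,\infty)$ for all $x$ and $k$. The constant $A'$ depends only on the data.
\end{lemma}

\begin{proof}
Define
\[
\rho_k(x):=\min\Big\{\frac{\delta(x)}{10},\ \inf_{z\in\Om}\big(d(x,z)+t_k(z)\big)\Big\}.
\]
These functions are $1$-Lipschitz and increase with $k$. We have $\rho_0=0$, and $\rho_m=\delta/10$ because $d(x,z)+\delta(z)\ge\delta(x)$.

If $\rho_{k-1}(x)=\rho_k(x)$, any exponent will do. Otherwise let $\rho_{k-1}(x)<\alpha<\rho_k(x)$, and choose $z$ with $d(x,z)+t_{k-1}(z)<\alpha$. Then $t_k(z)\ge\rho_k(x)-\alpha$, so $V(z,\cdot)$ is $(Q_k(z),A)$-regular on $[\alpha,\rho_k(x)-\alpha]$. We claim that $V(x,\cdot)$ is $(Q_k(z),C)$-regular on $[\alpha,\rho_k(x)]$. If $\rho_k(x)\le4\alpha$, this follows from \eqref{eq:growth} alone. If not, then $\rho_k(x)-\alpha\ge\frac34\rho_k(x)$, and it follows from \eqref{eq:nearby} and \eqref{eq:growth}. Now let $\alpha\to\rho_{k-1}(x)$ along a sequence for which the exponents converge. The left end point, if positive, is included by \eqref{eq:growth}.
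\end{proof}

The exponents cannot oscillate much where they are valid over a long range of scales.

\begin{lemma}\label{lem:stable}
Suppose $d(x,z)\le r\le t\le\delta(x)/10$, and suppose $[r,t]$ is contained in both $[\rho_{k-1}(x),\rho_k(x)]$ and $[\rho_{k-1}(z),\rho_k(z)]$. Then
\[
|q_k(x)-q_k(z)|\log(t/r)\le C_s,
\]
where $C_s$ depends only on the data.
\end{lemma}

\begin{proof}
By \eqref{eq:nearby} we have $V(x,r)/V(x,t)\approx V(z,r)/V(z,t)$, and hence $(r/t)^{q_k(x)}\approx(r/t)^{q_k(z)}$.
\end{proof}

\section{Preliminary results}\label{sec:prelim}

From now until the end of the proof of Theorem \ref{thm:local}, $f\colon\Om\to\Om'$ is a homeomorphism between regular domains $\Om\subset X$ and $\Om'\subset Y$. The distance to $Y\setminus\Om'$ is denoted by $\delta_Y$. We may assume that the two domains have the same $m$ and $Q_+$. The symbols $p$, $Q_-$ and $\lambda$ always refer to the source of the mapping under discussion, and ``the data'' are those of both domains.

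The first lemma is due to Bojarski \cite{Bo}.

\begin{lemma}\label{lem:bojarski}
Let $\Theta\ge1$ and $20T\le\delta(z)$. Let $B_i=B(x_i,r_i)$ be finitely many disjoint balls with $x_i\in B(z,T)$ and $\Theta r_i\le T$. Then for all $b_i\ge0$,
\[
\int_X\Big(\sum_ib_i\chi_{B(x_i,\Theta r_i)}\Big)^p\,d\mu\le C\sum_ib_i^p\mu(B_i),
\]
where $C$ depends only on $\Theta$ and the data.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the uncentered maximal operator over balls with center in $B(z,T)$ and radius at most $T$. By \eqref{eq:growth} and the $5$-covering lemma it is bounded on $L^{p/(p-1)}$. For $\psi\ge0$ we have $\int_{B(x_i,\Theta r_i)}\psi\,d\mu\le C\int_{B_i}\mathcal M\psi\,d\mu$, and the claim follows by duality.
\end{proof}

The next lemma is a form of linear local connectivity; compare Korte \cite{Ko}.

\begin{lemma}\label{lem:escape}
There is $C_e\ge1$, depending only on the data, with the following property. If $d(z,x)=s>0$ and $C_es\le\delta(x)$, then for every compact $G\subset\Om$ there is a curve in $\Om\setminus B(x,s/C_e)$ from $z$ to $\Om\setminus G$.
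\end{lemma}

\begin{proof}
We take $C_e\ge10\lambda$. Since $\Om$ is path connected and not compact, some curve in $\Om$ leads from $x$ to a point outside $G\cup\overline B(x,s)$. Let $z'$ be its last point at distance $s$ from $x$. It is enough to join $z$ to $z'$ in $B(x,3\lambda s)\setminus\overline B(x,\eps s)$, for some $0<\eps<1/8$ depending only on the data.

Suppose this is impossible. Put
\[
g:=\frac1{\eps s}\chi_{\overline B(x,2\eps s)}+\frac1s\chi_{X\setminus B(x,2\lambda s)},\qquad
u(w):=\min\Big\{1,\inf_\gamma\int_\gamma g\,ds\Big\},
\]
where $\gamma$ runs over the rectifiable curves from $z$ to $w$. Then $u$ is Lipschitz and $g$ is an upper gradient of $u$. Moreover, $u=0$ in $B(z,s/2)$ and $u=1$ in $B(z',s/2)$. By \eqref{eq:PI} in the ball $B(x,2s)$ and by \eqref{eq:growth},
\[
\frac1C\le\frac1\eps\Big(\frac{V(x,3\eps s)}{V(x,2\lambda s)}\Big)^{1/p}\le C\eps^{Q_-/p-1}.
\]
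As $p<Q_-$, this fails for small $\eps$.
\end{proof}

We now describe bounded distortion in a way that is symmetric in $f$ and $f^{-1}$. By a \emph{pair} at $x\in\Om$ we mean real numbers $(r,s)$ with $0<r\le\delta(x)/10$ and $0<s\le\delta_Y(f(x))/10$. Pairs are ordered coordinatewise.

\begin{definition}\label{def:balanced}
Let $K\ge1$ and let $(R,S)$ be a pair at $x$.
\begin{itemize}
\item[(1)] A pair $(r,s)$ is \emph{$K$-balanced} at $x$ if
\[
f(B(x,r))\subset B(f(x),Ks)\quad\text{and}\quad f^{-1}(B(f(x),s))\subset B(x,Kr).
\]
\item[(2)] The mapping $f$ is \emph{$K$-good} at $x$ for $(R,S)$ if there is a $K$-balanced pair $(r,s)\le(R,S)$ with $r\ge R/K$ or $s\ge S/K$.
\item[(3)] The mapping $f$ is \emph{$K$-tame} at $x$ for $(R,S)$ if there are a $K$-balanced pair $(r,s)\le(R,S)$ and $q\in[Q_-,Q_+]$ such that
\begin{equation}\label{eq:tame1}
\frac{V(x,r)}{V(x,t)}\le K\Big(\frac rt\Big)^q\quad\text{for }r\le t\le R,
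\end{equation}
and
\begin{equation}\label{eq:tame2}
\frac{V_Y(f(x),s)}{V_Y(f(x),S)}\ge\frac1K\Big(\frac sS\Big)^q.
\end{equation}
\end{itemize}
\end{definition}

Thus tameness says that, above a balanced pair, $f$ does not increase the dimension. Note that $f$ is $K$-good at $x$ for $(R,S)$ if and only if $f^{-1}$ is $K$-good at $f(x)$ for $(S,R)$. Tameness has no such symmetry.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{itemize}
\item[(1)] If $h_f(x)\le H$, then there are $2H$-balanced pairs $(r,s)$ at $x$ with $r+s$ arbitrarily small.
\item[(2)] The coordinatewise maximum of two $K$-balanced pairs at $x$ is $K$-balanced.
\item[(3)] If $f$ is $K$-good at $x$ for $(R,S)$, then it is $K'$-tame at $x$ for $(R,S)$, where $K'$ depends only on $K$ and the data.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), take $(r,l_f(x,r))$, where $r$ is small and $H_f(x,r)<2H$. Claim (2) is immediate from the definition. For (3), let $(r,s)$ be the pair given by goodness. If $r\ge R/K$, take $q=Q_+$; then \eqref{eq:tame1} is trivial and \eqref{eq:tame2} follows from \eqref{eq:growth} in $\Om'$. If $s\ge S/K$, take $q=Q_-$; then both follow from \eqref{eq:growth}.
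\end{proof}

The last lemma is a variant of the covering lemmas in \cite{BKR,LZ1}.

\begin{lemma}\label{lem:cover}
Let $G\subset\Om$ be compact. For each $x\in G$ let $(r_x,s_x)$ be a $K$-balanced pair with $10Kr_x\le\delta(x)$, and suppose $\sup_xr_x<\infty$. Put
\[
U_x:=B(x,r_x)\cup f^{-1}(B(f(x),s_x)).
\]
Then there are finitely many points $x_i\in G$ such that, writing $r_i=r_{x_i}$ and so on,
\begin{itemize}
\item[(1)] the sets $U_i$ cover $G$;
\item[(2)] the balls $B(x_i,r_i/3)$ are disjoint;
\item[(3)] the indices split into at most $C$ classes, in each of which the balls $B(f(x_i),s_i/2)$ are disjoint.
\end{itemize}
Here $C$ depends only on $K$ and the data.
\end{lemma}

\begin{proof}
As long as possible, choose $x_i\in G\setminus\bigcup_{j<i}U_j$ so that $r_i$ is more than half the supremum of $r_x$ over this set. For $j<i$ we get
\begin{equation}\label{eq:separated}
d(x_i,x_j)\ge r_j>r_i/2\quad\text{and}\quad d_Y(f(x_i),f(x_j))\ge s_j.
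\end{equation}
This gives (2). If the process did not stop, then $r_i\to0$ by compactness, so the open sets $U_i$ would cover $G$. Finitely many of them would then cover $G$, a contradiction. Hence (1) holds.

Say that $j<i$ conflicts with $i$ if $d_Y(f(x_i),f(x_j))<s_i$. In that case $x_j\in B(x_i,Kr_i)$. By \eqref{eq:separated} such points $x_j$ are $r_i/2$-separated, so by doubling their number is bounded. We can therefore assign the indices, in increasing order, to boundedly many classes without conflicts. Within a class $d_Y(f(x_i),f(x_j))\ge\max\{s_i,s_j\}$, which gives (3).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

The proof of Theorem \ref{thm:main} is contained in two propositions. The first says that tameness near a point implies goodness at the point.

\begin{proposition}\label{prop:key}
Let $x_0\in\Om$, $y_0:=f(x_0)$, and let $(R,S)$ be a pair with $R\le\delta(x_0)/20$ and $S\le\delta_Y(y_0)/20$. Let $E\subset\Om$ be countable. Suppose that $f$ is $K$-tame at $x$ for every pair $(R',S')\le(R,S)$ and every
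\[
x\in\big(B(x_0,R)\cap f^{-1}(B(y_0,S))\big)\setminus E.
\]
Then there is $\Lambda\ge1$, depending only on $K$ and the data, such that
\begin{equation}\label{eq:key}
H_f(x_0,r)\le\Lambda\quad\text{whenever }\Lambda r\le R\text{ and }\Lambda l_f(x_0,r)\le S.
\end{equation}
Moreover, $f$ is $2\Lambda^2$-good at $x_0$ for $(R,S)$.
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $K$ and the data. Let $N$ be a large integer, to be chosen in terms of $K$ and the data. Write $l:=l_f(x_0,r)$ and $T:=2^{N+1}l$. All balls to which we apply the hypotheses have radius at most $Cr$ and center in $B(x_0,Cr)$, or radius at most $CT$ and center in $B(y_0,CT)$. We take $\Lambda$ to be a large multiple of $2^N$, so that they lie well inside $B(x_0,R)$ and $B(y_0,S)$. Suppose, contrary to \eqref{eq:key}, that $L_f(x_0,r)>\Lambda l$.

\emph{Step 1: two continua.}
Define
\[
D(y):=\max\{2l,d_Y(y,y_0)\},\qquad\varphi(x):=\frac1N\log_2\frac{D(f(x))}{2l}.
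\]
There is $z\in\Om$ with $d(z,x_0)\ge r$ and $f(z)\in B(y_0,2l)$. Join $y_0$ to $f(z)$ in $B(y_0,2l)$, and take an initial part of the preimage. This gives a continuum
\[
F_0\subset\overline B(x_0,r/2),\qquad\diam F_0\ge r/2,\qquad\varphi=0\text{ on }F_0.
\]
Since $\overline B(x_0,r)$ is connected and $\Lambda l\ge C_eT$, this ball contains a point $z'$ with $d_Y(f(z'),y_0)=C_eT$. By Lemma \ref{lem:escape} in $\Om'$, some curve in $\Om'\setminus B(y_0,T)$ joins $f(z')$ to the complement of $f(\overline B(x_0,2r))$. A part of its preimage is a continuum
\[
F_1\subset\overline B(x_0,2r)\setminus B(x_0,r),\qquad\diam F_1\ge r,\qquad\varphi\ge1\text{ on }F_1.
\]

\emph{Step 2: a covering.}
Let $O\subset\R$ be an open set of measure less than $1/2$ containing $\varphi(E)$, and put
\[
G:=\{x\in\overline B(x_0,7\lambda r)\colon\varphi(x)\in[0,1]\setminus O\}.
\]
This set is compact and disjoint from $E$, and $f(G)\subset\overline B(y_0,T)$. At each $x\in G$ we use tameness for the pair
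\[
R_x:=\frac r{16K},\qquad S_x:=\frac{D(f(x))}{4K},
\]
and obtain a balanced pair $(r_x,s_x)$ and an exponent $q_x$. Lemma \ref{lem:cover} gives points $x_i$. We denote the associated objects by $r_i,s_i,q_i,S_i,U_i$, and set
\[
a_i:=\frac{s_i}{NS_i}\le\frac1N.
\]
We have $U_i\subset B(x_i,Kr_i)$ and $f(U_i)\subset B(f(x_i),Ks_i)$, where $Ks_i\le D(f(x_i))/4$. Since $D$ is $1$-Lipschitz,
\begin{equation}\label{eq:osc}
\diam\varphi(U_i)\le\frac1N\log_2\frac{D(f(x_i))+Ks_i}{D(f(x_i))-Ks_i}\le\frac{4Ks_i}{ND(f(x_i))}=a_i.
\end{equation}

\emph{Step 3: an estimate in the target.}
Fix $k\in\{1,\dots,N+1\}$ and consider the indices with $2^kl\le D(f(x_i))<2^{k+1}l$. By \eqref{eq:tame2} and doubling,
\[
a_i^{q_i}\le KN^{-Q_-}\frac{V_Y(f(x_i),s_i)}{V_Y(f(x_i),S_i)}\le CN^{-Q_-}\frac{V_Y(f(x_i),s_i/2)}{V_Y(y_0,2^{k+2}l)}.
\]
The balls $B(f(x_i),s_i/2)$ lie in $B(y_0,2^{k+2}l)$. Using Lemma \ref{lem:cover}(3) and summing over $k$, we get
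\begin{equation}\label{eq:small}
\sum_ia_i^{q_i}\le CN^{1-Q_-}=:\eps.
\end{equation}
As $Q_->1$, we may assume that $4\lambda\eps\le1$.

Let $\sigma$ be the measure with mass $a_i^{q_i}$ at each $x_i$. For $j=0,1$ there is $z_j\in F_j$ such that
\begin{equation}\label{eq:goodpoint}
\sigma(B(z_j,t))\le40\eps t/r\quad\text{for all }t>0.
\end{equation}
Indeed, otherwise the $5$-covering lemma gives disjoint balls violating \eqref{eq:goodpoint} whose $5$-fold dilates cover $F_j$. By \eqref{eq:small} their radii have sum at most $r/40$. Since $F_j$ is connected, this gives $\diam F_j\le r/4$, a contradiction.

\emph{Step 4: a test function.}
Define
\[
g:=\sum_i\frac{a_i}{r_i}\chi_{B(x_i,2Kr_i)}+\frac1r\chi_{X\setminus B(x_0,6\lambda r)},\qquad u(z):=\inf_\gamma\int_\gamma g\,ds,
\]
where $\gamma$ runs over the rectifiable curves from $z_0$ to $z$. Since $g$ is bounded and $X$ is a length space, $u$ is Lipschitz, and $g$ is an upper gradient of $u$. We have $u(z_0)=0$, and we claim that
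\begin{equation}\label{eq:half}
u(z_1)\ge1/2.
\end{equation}
Let $\gamma$ join $z_0$ to $z_1$. If $\gamma$ leaves $\overline B(x_0,7\lambda r)$, then $\int_\gamma g\,ds\ge1$. Otherwise $\varphi$ takes every value of $[0,1]\setminus O$ on $\gamma\cap G$, and \eqref{eq:osc} gives
\[
\sum_{i\colon U_i\cap\gamma\ne\emptyset}a_i\ge1/2.
\]
Since $\diam\gamma\ge r/2$ and $Kr_i\le r/16$, for each of these indices $\gamma$ has length at least $r_i$ in $B(x_i,2Kr_i)$. This proves \eqref{eq:half}.

\emph{Step 5: an estimate in the source.}
Let $z\in\{z_0,z_1\}$ and $0<t\le4\lambda r$. We show that
\begin{equation}\label{eq:morrey}
t\Big(\fint_{B(z,t)}g^p\,d\mu\Big)^{1/p}\le C\tau,\quad\text{where }\tau:=\Big(\frac{\eps t}r\Big)^{1/Q_+}\le1.
\end{equation}
The last term of $g$ vanishes in $B(z,t)$, and only the indices for which $B(x_i,2Kr_i)$ meets $B(z,t)$ contribute.

First consider those with $r_i>t$. Then $x_i\in B(z,3Kr_i)$, so by \eqref{eq:goodpoint},
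\[
a_i^{Q_+}\le a_i^{q_i}\le C\eps r_i/r.
\]
By Lemma \ref{lem:cover}(2), for each $k\ge0$ at most $C$ of them satisfy $2^kt<r_i\le2^{k+1}t$. Hence their contribution to $tg$ is pointwise at most
\[
C\sum_{k\ge0}2^{-k}2^{k/Q_+}\tau\le C\tau.
\]

Let $I$ be the set of the remaining indices. For $i\in I$ we have $r_i\le t$ and $x_i\in B(z,3Kt)$. By \eqref{eq:tame1} and doubling,
\begin{equation}\label{eq:usetame}
(t/r_i)^{q_i}V(x_i,r_i)\le CV(x_i,t)\le CV(z,t);
\end{equation}
if $t>r/(16K)$, we apply \eqref{eq:tame1} with the comparable radius $r/(16K)$. Since $p<q_i\le Q_+$ and $\tau\le1$, every $b\ge0$ satisfies $b^p\le\tau^p+\tau^{p-Q_+}b^{q_i}$. Using Lemma \ref{lem:bojarski}, this inequality with $b=ta_i/r_i$, and \eqref{eq:usetame}, we obtain
\begin{align*}
\int_X\Big(\sum_{i\in I}\frac{ta_i}{r_i}\chi_{B(x_i,2Kr_i)}\Big)^p\,d\mu
&\le C\sum_{i\in I}\Big(\frac{ta_i}{r_i}\Big)^pV(x_i,r_i/3)\\
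&\le CV(z,t)\big(\tau^p+\tau^{p-Q_+}\sigma(B(z,3Kt))\big)\\
&\le CV(z,t)\tau^p\qquad\text{by \eqref{eq:goodpoint}}.
\end{align*}
This proves \eqref{eq:morrey}.

\emph{Step 6: conclusion.}
By \eqref{eq:PI} and \eqref{eq:morrey}, the mean oscillation of $u$ in $B(z_j,2^{2-k}r)$ is at most $C(2^{-k}\eps)^{1/Q_+}$ for $k\ge0$. We sum over $k$, using the continuity of $u$ and the inclusion $B(x_0,2r)\subset B(z_j,4r)$, and get
\[
|u(z_j)-u_{B(x_0,2r)}|\le C\eps^{1/Q_+},\qquad j=0,1.
\]
For large $N$ this contradicts \eqref{eq:half}. Thus \eqref{eq:key} holds.

Finally, since $\Om$ is connected and not compact, there is $z\in\Om$ with
\[
\max\{d(z,x_0)/R,\ d_Y(f(z),y_0)/S\}=1/\Lambda.
\]
Let $r:=d(z,x_0)$ and $l:=l_f(x_0,r)$. Then $l\le d_Y(f(z),y_0)\le S/\Lambda$, so \eqref{eq:key} gives $d_Y(f(z),y_0)\le L_f(x_0,r)\le\Lambda l$. Hence $(r,l)\le(R,S)$ is $2\Lambda$-balanced, and $r=R/\Lambda$ or $l\ge S/\Lambda^2$.
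\end{proof}

The second proposition removes all comparison between the dimensions of the two spaces. Its hypothesis is the following condition, which is symmetric in $f$ and $f^{-1}$:
\begin{equation}\label{eq:hyp}
\begin{gathered}
\text{at each point of $\Om$ outside a countable set $E$, there are}\\
\text{$H$-balanced pairs $(r,s)$ with $r+s$ arbitrarily small.}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:induction}
If \eqref{eq:hyp} holds, then $f$ is $K$-good at every $x\in\Om$ for every pair, where $K$ depends only on $H$ and the data.
\end{proposition}

\begin{proof}
Let $\rho_k,q_k$ be given by Lemma \ref{lem:scales} for $\Om$, and $\rho'_j,q'_j$ for $\Om'$. For $0\le k,j\le m$ consider the following assertion.
\begin{itemize}
\item[$(\mathcal A_{k,j})$] There is $K$, depending only on $H$ and the data, such that $f$ is $K$-good at every $x\in\Om$ for every pair $(R,S)\le(\rho_k(x),\rho'_j(f(x)))$.
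\end{itemize}
It is vacuous if $k=0$ or $j=0$, and $(\mathcal A_{m,m})$ is the claim. So let $k,j\ge1$, and assume $(\mathcal A_{k-1,j})$ and $(\mathcal A_{k,j-1})$ with a common constant $K\ge H$. We prove $(\mathcal A_{k,j})$. The constants $K_1,K_2,\dots$ will depend only on $K$ and the data. Abbreviate
\[
q(x):=q_k(x),\qquad q'(x):=q'_j(f(x)),
\]
and call a pair at $x$ \emph{allowed} if it is at most $(\rho_k(x),\rho'_j(f(x)))$.

\emph{Step 1: a dichotomy.}
Let $x\notin E$ and let $(R,S)$ be allowed. We claim that either $f$ is $K$-good at $x$ for $(R,S)$, or there is a $K$-balanced pair $(r,s)\le(R,S)$ such that
\begin{equation}\label{eq:regularabove}
\begin{gathered}
V(x,\cdot)\text{ is }(q(x),K_1)\text{-regular on }[r,R],\\
V_Y(f(x),\cdot)\text{ is }(q'(x),K_1)\text{-regular on }[s,S].
\end{gathered}
\end{equation}
Suppose $f$ is not $K$-good at $x$ for $(R,S)$. Put $a:=\rho_{k-1}(x)$ and $b:=\rho'_{j-1}(f(x))$. By the induction hypothesis, $a<R$ and $b<S$. If $a>0$, then $(\mathcal A_{k-1,j})$ gives a $K$-balanced pair $(r_1,s_1)\le(a,S)$ with $r_1\ge a/K$ or $s_1\ge S/K$. The latter would make $f$ good for $(R,S)$, so $r_1\ge a/K$. If $a=0$, let $(r_1,s_1)\le(R,S)$ be any pair given by \eqref{eq:hyp}. In the same way we find a $K$-balanced pair $(r_2,s_2)\le(R,S)$ with $s_2\ge b/K$. By Lemma \ref{lem:basic}(2), the maximum $(r,s)$ of the two pairs is $K$-balanced. It satisfies $r\ge a/K$ and $s\ge b/K$, so \eqref{eq:regularabove} follows from Lemma \ref{lem:scales}.

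In view of Lemma \ref{lem:basic}(3), the dichotomy has the following consequences for $x\notin E$ and allowed $(R,S)$:
\begin{align}
q(x)\ge q'(x)&\implies f\text{ is $K_2$-tame at $x$ for }(R,S),\label{eq:forward}\\
q(x)\le q'(x)&\implies f^{-1}\text{ is $K_2$-tame at $f(x)$ for }(S,R).\label{eq:backward}
\end{align}
In the second alternative of the dichotomy, one uses the larger of the two exponents.

\emph{Step 2: points where the target has the larger dimension.}
Let $x\notin E$, let $(R,S)$ be allowed, and suppose $\Delta:=q'(x)-q(x)>0$. Put
\[
\beta:=\max\{4C_s,\ Q_+\log16\},\qquad\theta:=e^{-\beta/\Delta}\le1/16,
\]
where $C_s$ serves in Lemma \ref{lem:stable} for both domains. We claim that
\begin{equation}\label{eq:theta}
f\text{ is $K_3$-good at $x$ for }(\theta R,\theta S).
\end{equation}
If $\theta R\le\rho_{k-1}(x)$ or $\theta S\le\rho'_{j-1}(f(x))$, this is the induction hypothesis. Otherwise consider
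\[
z\in B(x,\theta R)\cap f^{-1}(B(f(x),\theta S)).
\]
The Lipschitz property gives $\rho_{k-1}(z)\le2\theta R$ and $\rho_k(z)\ge R/2$. So Lemma \ref{lem:stable} applies on $[2\theta R,R/2]$. Since $\log(1/(4\theta))\ge\beta/(2\Delta)$, it yields
\[
|q(z)-q(x)|\le2C_s\Delta/\beta\le\Delta/2.
\]
Similarly $\rho'_j(f(z))\ge S/2$ and $|q'(z)-q'(x)|\le\Delta/2$. Therefore $q(z)\le q'(z)$, and all pairs at most $(\theta R,\theta S)$ are allowed at $z$. By \eqref{eq:backward}, Proposition \ref{prop:key} applies to $f^{-1}$ at $f(x)$, with the pair $(\theta S,\theta R)$ and the countable set $f(E)$. This proves \eqref{eq:theta}, with $K_3\ge K$ independent of $\theta$.

Next we show that $f$ is $K_4$-tame at $x$ for $(R,S)$. If $f$ is $K$-good there, this is Lemma \ref{lem:basic}(3). If not, let $(r,s)$ be the maximum of the pairs given by Step 1 and by \eqref{eq:theta}. It is $K_3$-balanced and satisfies \eqref{eq:regularabove}. Moreover, $r\ge\theta R/K_3$ or $s\ge\theta S/K_3$, and so
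\[
(R/r)^\Delta\le K_3^{Q_+}e^\beta\quad\text{or}\quad(S/s)^\Delta\le K_3^{Q_+}e^\beta.
\]
In the first case we may replace $q(x)$ by $q'(x)$ in the first line of \eqref{eq:regularabove}, at the cost of a bounded factor. In the second case we may replace $q'(x)$ by $q(x)$ in the second line. Either way \eqref{eq:tame1} and \eqref{eq:tame2} hold with a common exponent in $[Q_-,Q_+]$.

\emph{Step 3: conclusion.}
By \eqref{eq:forward} and Step 2, $f$ is $K_5$-tame at every $x\notin E$ for every allowed pair. Let $x_0\in\Om$ and let $(R,S)$ be allowed at $x_0$. By the Lipschitz property, $(R/2,S/2)$ is allowed at every point of $B(x_0,R/2)\cap f^{-1}(B(f(x_0),S/2))$. Proposition \ref{prop:key} shows that $f$ is $K_6$-good at $x_0$ for $(R/2,S/2)$, and hence $2K_6$-good for $(R,S)$. This is $(\mathcal A_{k,j})$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $f\colon\Om\to\Om'$ be a homeomorphism between regular domains satisfying \eqref{eq:hyp}. Then there is $\Lambda$, depending only on $H$ and the data, such that
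\[
H_f(x,r)\le\Lambda\quad\text{whenever }\Lambda r\le\delta(x)\text{ and }\Lambda l_f(x,r)\le\delta_Y(f(x)).
\]
In particular, $f$ is locally quasisymmetric.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:induction} and Lemma \ref{lem:basic}(3), $f$ is tame at every point for every pair, with a uniform constant. Let $\Lambda_0$ be the corresponding constant of Proposition \ref{prop:key}. Applying that proposition with $R=\Lambda_0r$ and $S=\Lambda_0l_f(x,r)$ gives the estimate with $\Lambda=20\Lambda_0$.

Let $B$ be a sufficiently small ball around a given point. Then $B$ and $f(B)$ are doubling metric spaces, and by continuity $H_f(x,r)\le\Lambda$ for all $x\in B$ and $0<r\le\diam B$. Now (F3) shows that $f|_B$ is quasisymmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The measures are doubling by \eqref{eq:piecewise}. By (F1) the spaces are connected, and the argument of Lemma \ref{lem:basic}(1) shows that \eqref{eq:hyp} holds with the constant $2H$. By (F1) we may also pass to bi-Lipschitz equivalent geodesic metrics. This preserves \eqref{eq:piecewise}, the Poincar\'e inequalities, condition \eqref{eq:hyp} and the conclusion, up to controlled changes of constants. Using (F1) once more to lower the exponents in the Poincar\'e inequalities, we see that $\Om=X$ and $\Om'=Y$ are regular domains with $\delta\equiv\delta_Y\equiv\infty$. Theorem \ref{thm:local} gives $H_f(x,r)\le\Lambda$ for all $x$ and $r$, and (F3) completes the proof.
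\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sr}]
Let $M$ be a sub-Riemannian manifold of dimension $n\ge2$. It is a length space with the manifold topology, and we equip it with a smooth volume $\mu$. Every point has a relatively compact neighborhood $U$ and a radius $r_0>0$ such that the following hold for $x\in U$ and $r<r_0$. By Nagel--Stein--Wainger \cite{NSW},
\[
V(x,r)\approx\sum_{j=n}^Jc_j(x)r^j\approx\max_{n\le j\le J}c_j(x)r^j
\]
with some $J$ and coefficients $c_j(x)\ge0$. By Jerison \cite{Je}, \eqref{eq:PI} holds with $p=1$; see \cite[Section 11]{HaK} for the formulation with upper gradients. The maximum above is continuous in $r$, and it equals a single monomial on each of at most $J$ intervals. Hence every sufficiently small domain in $U$ is regular, with $p=3/2$ and $Q_-=n$.

If (1) holds, we apply Lemma \ref{lem:basic}(1) and Theorem \ref{thm:local} to a small ball and its image, and obtain (4). The implications (4)$\Rightarrow$(2)$\Rightarrow$(1) are immediate. Since (4) holds for $f$ exactly when it holds for $f^{-1}$, it is also equivalent to (3). Finally, a locally quasisymmetric embedding of a compact space is quasisymmetric \cite[Theorem 2.23]{TV}.
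\end{proof}

\section{Examples}\label{sec:examples}

We first show that Corollary \ref{cor:sr} cannot be deduced from the Ahlfors regular theory by a change of metric.

\begin{example}\label{ex:grushin}
Equip $\R^3$ with the vector fields $\partial_1$, $\partial_2$ and $x_1^k\partial_3$, where $k\ge2$. Then $V(x,r)\approx|x_1|^kr^3+r^{k+3}$. On the plane $x_1=0$ the distance is comparable to $|x_2-x_2'|+|x_3-x_3'|^{1/(k+1)}$. So a square in this plane is Ahlfors $(k+2)$-regular, and its segments in the direction $\partial_2$ have positive $(k+2)$-modulus. By a theorem of Tyson \cite[Theorem 15.10]{Hei}, all its quasisymmetric images have Hausdorff dimension at least $k+2$.

Off the plane, the space is locally bi-Lipschitz to the Euclidean $\R^3$. By the same theorem, an Ahlfors $Q$-regular space with a $(1,Q)$-Poincar\'e inequality that has an open subset quasisymmetric to a Euclidean $3$-ball must have $Q\le3$. Thus no neighborhood of the origin is quasisymmetric to an open subset of such a space.
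\end{example}

The dimension may also decrease as the scale grows.

\begin{example}\label{ex:groups}
Consider a connected Lie group of dimension at least $2$ and of polynomial growth of degree $D\ge2$, with a left-invariant Riemannian or sub-Riemannian metric. Its Haar measure satisfies $V(x,r)\approx r^Q$ for $r\le1$, with some $Q\ge2$, and $V(x,r)\approx r^D$ for $r\ge1$. It supports a $(1,1)$-Poincar\'e inequality; see \cite[Section 5.6]{SC}. Both $Q<D$ and $Q>D$ occur. By Theorem \ref{thm:main}, every quasiconformal homeomorphism between two such groups is quasisymmetric. For these mappings F\"assler--Le Donne--Nicolussi Golo--Ottazzi--Pansu \cite{FLNOP} have obtained more precise large-scale information, by methods that use uniform local Ahlfors regularity.
\end{example}

We now construct the counterexample. Both spaces consist of the same flat sheets, glued along walls. In $X$, the sheets that are rare for $\mu$ are longer than the typical ones in the first direction. In $Y$, the sheets that are rare for $\nu$ are longer than the typical ones in the other two directions. Rare sheets affect neither large distances nor the Poincar\'e inequality. Since $\mu$ and $\nu$ favor different sheets, the identity can be a similarity on every sheet and still have large distortion at large scales.

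\begin{proof}[Proof of Theorem \ref{thm:counter}]
We may assume that $H\le3/2$.

\emph{The spaces.}
Let $\Sigma$ be the set of sequences $\om=(\om_1,\om_2,\dots)$ of zeros and ones containing finitely many ones, and let $|\om|$ be the number of ones. Put
\[
P:=\R^2\times[0,1],\qquad W_n:=\{\xi\in P\colon\xi_2\in2^{n-1}(1+2\Z)\},\quad n\ge1.
\]
The sets $W_n$ are disjoint. In $P\times\Sigma$ identify $(\xi,\om)$ with $(\xi,\om')$ whenever $\xi\in W_n$ and $\om,\om'$ differ only in the $n$th digit. The quotient is a locally finite union of the sheets $P\times\{\om\}$, and each point lies on at most two of them.

Divide $\N$ into consecutive blocks $J_1,J_2,\dots$, where $J_j$ has $j$ elements. A block is \emph{heavy} for $\om$ if more than two thirds of the digits of $\om$ in it are ones. Let $N(\om)$ be the number of heavy blocks. Define
\[
\begin{array}{lllll}
X\colon&a(\om):=H^{N(\om)},&b(\om):=1,&w(\om):=1,&e:=0;\\[2pt]
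Y\colon&a(\om):=1,&b(\om):=H^{-N(\om)},&w(\om):=3^{|\om|},&e:=1.
\end{array}
\]
In both cases we give the sheet $\om$ the Riemannian metric and the measure
\[
a(\om)^2d\xi_1^2+b(\om)^2(d\xi_2^2+d\xi_3^2),\qquad a(\om)w(\om)\,d\xi.
\]
The distance between two points is the infimum of the lengths of polygonal paths joining them, each segment being measured in a sheet that contains it. Let $f\colon X\to Y$ be the identity.

Changing one digit changes $a$ and $b$ by a factor of at most $H$, and $w$ by a factor of at most $3$. On the sheet $\om$, the mapping $f$ multiplies lengths by $H^{-N(\om)}$. Short paths from a given point stay in the one or two sheets containing it. Hence $f$ is a homeomorphism and (3) holds.

\emph{Notation.}
We treat the two spaces together, writing $d$ and $\mu$ for either. Fix a point $x=(\xi,\om)$ and $n\in\Z$. Let $[\om]_n$ be the class of the sequences that agree with $\om$ in all digits of index greater than $n$. Let $\om^{(n)}$ be $\om$ with its first $n$ digits replaced by $e$. For $n\le0$ these are just $\{\om\}$ and $\om$. The minima of $a$ and $b$ over $[\om]_n$ are $a_n:=a(\om^{(n)})$ and $b_n:=b(\om^{(n)})$. Put $r_n:=2^nb_n$ and $\ell_n:=r_n/a_n$. Then
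\begin{equation}\label{eq:ratios}
4/3\le r_{n+1}/r_n\le2,\qquad1\le\ell_{n+1}/\ell_n\le3.
\end{equation}

Let $\E$ denote the average over $[\om]_n$ with the weights $w$. The first $n$ digits are then independent, and each equals one with probability $1/2$ in $X$ and $3/4$ in $Y$. Let $Z$ count the blocks contained in $\{1,\dots,n\}$ that are heavy, in the case of $X$, or not heavy, in the case of $Y$. By Hoeffding's inequality, $J_j$ is counted with probability at most $e^{-j/72}$. At most one block straddles $n$, so $a/a_n$ and $b/b_n$ are at most $H^{1+Z}$ on $[\om]_n$. Thus for every $\theta\ge1$,
\begin{equation}\label{eq:moments}
\E(a/a_n)^\theta+\E(b/b_n)^\theta\le2H^\theta\prod_{j=1}^\infty(1+H^\theta e^{-j/72})<\infty,
\end{equation}
uniformly in $\om$ and $n$.

Define the boxes
\[
\Pi_n(x,c):=\{\zeta\in P\colon|\zeta_1-\xi_1|<c\ell_n,\ |\zeta_2-\xi_2|<c2^n,\ |\zeta_3-\xi_3|<c2^n\},
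\]
and let $\Pi:=\Pi_n(x,4)$. Call a class $\Gamma$ \emph{adjacent} if $\Gamma=[\om]_n$, or if $\Gamma=[\om^*]_n$, where $\om^*$ is obtained from $\om$ by changing one digit $n'>n$ such that $W_{n'}$ meets $\Pi$. The quantities $a_n$, $b_n$ and $w(\Gamma):=\sum_{\om'\in\Gamma}w(\om')$ are comparable for all adjacent classes.

\emph{Balls.}
We claim that
\begin{equation}\label{eq:inner}
\Pi\times\Gamma\subset B(x,Cr_n)\quad\text{for every adjacent }\Gamma,
\end{equation}
and that
\begin{equation}\label{eq:outer}
B(x,r_n/4)\subset\Pi_n(x,1/2)\times([\om]_n\cup\Gamma)\quad\text{for some adjacent }\Gamma.
\end{equation}
For \eqref{eq:inner}, note that we can move from $(\zeta,\om^{(k-1)})$ to $(\zeta,\om^{(k)})$ by going to the nearest point of $W_k$ and returning on the new sheet. This costs at most $2^{k-1}(b_{k-1}+b_k)\le2r_{k-1}$. By \eqref{eq:ratios}, the sum of these costs over $1\le k\le n$ is at most $Cr_n$. The same applies with any $\om'\in\Gamma$ in place of $\om$. So every point of $\Pi\times\Gamma$ is within $Cr_n$ of the box $\Pi$ on the sheet $\om^{(n)}$ or $(\om^*)^{(n)}$. These two boxes have diameter at most $Cr_n$, and they meet along $W_{n'}$. This gives \eqref{eq:inner}.

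For \eqref{eq:outer}, note that the sets $W_{n'}$ with $n'>n$ lie in $\{\zeta_2\in2^n\Z\}$, and that at most one wall of this family meets $\Pi_n(x,1/2)$. So as long as a path from $x$ stays over this box, it uses only the sheets of $[\om]_n$ and of one other adjacent class. On these sheets $a\ge a_n/2$ and $b\ge b_n/2$. Leaving the box therefore takes length at least $r_n/4$.

By \eqref{eq:ratios} and \eqref{eq:outer}, both spaces are proper, and hence geodesic. By \eqref{eq:moments} we have $\E a\approx a_n$, so for adjacent $\Gamma$,
\[
\mu(\Pi\times\Gamma)\approx v_n:=r_n2^n\min\{1,2^n\}\,w([\om]_n).
\]
Since $1\le v_{n+1}/v_n\le C$, the inclusions \eqref{eq:inner} and \eqref{eq:outer} give $\mu(B(x,r_n))\approx v_n$. Thus both measures are doubling. Also $v_{n+1}/v_n\ge2r_{n+1}/r_n\ge(r_{n+1}/r_n)^2$. In $X$ we have $r_n=2^n$ and $v_n=2^{3n}$. This proves (2).

\emph{The Poincar\'e inequality.}
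Let $p>1$, and let $u$ be Lipschitz with upper gradient $g$. Almost everywhere on each sheet, $|\partial_1u|\le ag$ and $|\partial_2u|,|\partial_3u|\le bg$. For an adjacent class $\Gamma$, let $\E_\Gamma$ be its weighted average and put $u_\Gamma(\zeta):=\E_\Gamma u(\zeta,\cdot)$. By H\"older's inequality, \eqref{eq:moments} and the bound $a\ge a_n/2$ on $\Gamma$,
\[
\E_\Gamma[ag]\le Ca_n\big(\E_\Gamma[ag^p]/a_n\big)^{1/p},\qquad
\E_\Gamma[bg]\le Cb_n\big(\E_\Gamma[ag^p]/a_n\big)^{1/p}.
\]
Averaging over $\Pi$ and using \eqref{eq:inner}, we get
\[
\fint_\Pi\big(\ell_n|\partial_1u_\Gamma|+2^n|\partial_2u_\Gamma|+2^n|\partial_3u_\Gamma|\big)\,d\zeta\le C\eps_n(x),
\]
where
\[
\eps_n(x):=r_n\Big(\fint_{B(x,Cr_n)}g^p\,d\mu\Big)^{1/p}.
\]
We apply the Euclidean Poincar\'e inequality in the box $\Pi$, and integrate in the direction $\partial_2$. This shows that the mean of $u_\Gamma$ over a subbox of comparable volume, or over a slice $\Pi\cap\{\zeta_2=t\}$, differs from its mean over $\Pi$ by at most $C\eps_n(x)$. On a slice contained in $W_{n'}$ the functions $u_{[\om]_n}$ and $u_{[\om^*]_n}$ coincide, because changing the digit $n'$ preserves the normalized weights. Hence all these means, for all adjacent classes, are within $C\eps_n(x)$ of each other.

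Let $m_n(x)$ be the mean of $u_{[\om]_n}$ over $\Pi_n(x,1)$. The function $u_{[\om]_{n+1}}$ is a convex combination of functions $u_\Gamma$ with $\Gamma$ adjacent, and $\Pi_{n+1}(x,1)\subset\Pi$ by \eqref{eq:ratios}. If $x'\in B(x,r_n/4)$, then by \eqref{eq:outer} the class of $x'$ is adjacent and $\Pi_n(x',1)\subset\Pi$. Therefore
\[
|m_{n+1}(x)-m_n(x)|\le C\eps_n(x),\qquad|m_n(x')-m_n(x)|\le C\eps_n(x).
\]
Also $m_n(x)\to u(x)$ as $n\to-\infty$. Given $x'\ne x$, take the least $n$ with $d(x,x')<r_n/4$, and sum the first estimate at $x$ and at $x'$ over the smaller indices. By \eqref{eq:ratios} we obtain
\[
|u(x)-u(x')|\le Cd(x,x')\big(\mathcal Mg^p(x)+\mathcal Mg^p(x')\big)^{1/p},
\]
where $\mathcal M$ is the centered maximal operator over radii at most $Cd(x,x')$. Averaging over $x$ and $x'$ in a ball and using the maximal function theorem, we get \eqref{eq:PI} with any exponent larger than $p$. Since $p>1$ was arbitrary, (1) follows from (F2).

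\emph{Failure of quasisymmetry.}
On the sheet $\om=(0,0,\dots)$ consider the points
\[
x=(0,0,0),\qquad y_n=(2^n,0,0),\qquad z_n=(0,2^n,0),\qquad n\ge1.
\]
In $X$ we have $a,b\ge1$, with equality on this sheet, so $d(x,y_n)=d(x,z_n)=2^n$. In $Y$ we have $a\equiv1$, so $d_Y(f(x),f(y_n))=2^n$. On the other hand, \eqref{eq:inner} gives
\[
d_Y(f(x),f(z_n))\le C2^nH^{-N(\om^{(n)})},
\]
where $\om^{(n)}$ begins with $n$ ones. Since $N(\om^{(n)})\to\infty$, this proves (4).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ac} C. Ackermann, \emph{An approach to studying quasiconformal mappings on generalized Grushin planes}, Ann. Acad. Sci. Fenn. Math. 40 (2015), 305--320.

\bibitem{BKR} Z. Balogh, P. Koskela, and S. Rogovin, \emph{Absolute continuity of quasiconformal mappings on curves}, Geom. Funct. Anal. 17 (2007), 645--664.

\bibitem{Bo} B. Bojarski, \emph{Remarks on Sobolev imbedding inequalities}, Complex Analysis, Joensuu 1987, Lecture Notes in Math. 1351, Springer, 1988, 52--68.

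\bibitem{EKN} B. Esmayli, P. Koskela, and K. Nguyen, \emph{Exceptional sets for quasiconformal mappings in general metric spaces II}, arXiv:2603.29769.

\bibitem{FLNOP} K. F\"assler, E. Le Donne, S. Nicolussi Golo, A. Ottazzi, and P. Pansu, \emph{Quasi-conformal VS quasi-isometric equivalence in spaces with controlled growth}, arXiv:2510.12161.

\bibitem{GJR} C. Gartland, D. Jung, and M. Romney, \emph{Quasiconformal mappings on the Grushin plane}, Math. Z. 287 (2017), 915--928.

\bibitem{Ge} F. W. Gehring, \emph{Rings and quasiconformal mappings in space}, Trans. Amer. Math. Soc. 103 (1962), 353--393.

\bibitem{HaK} P. Haj{\l}asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000), no. 688.

\bibitem{Hei} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem{HK1} J. Heinonen and P. Koskela, \emph{Definitions of quasiconformality}, Invent. Math. 120 (1995), 61--79.

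\bibitem{HK2} J. Heinonen and P. Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. 181 (1998), 1--61.

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam, and J. Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, 2015.

\bibitem{Je} D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. 53 (1986), 503--523.

\bibitem{Ke} S. Keith, \emph{Modulus and the Poincar\'e inequality on metric measure spaces}, Math. Z. 245 (2003), 255--292.

\bibitem{KZ} S. Keith and X. Zhong, \emph{The Poincar\'e inequality is an open ended condition}, Ann. of Math. (2) 167 (2008), 575--599.

\bibitem{Ko} R. Korte, \emph{Geometric implications of the Poincar\'e inequality}, Results Math. 50 (2007), 93--107.

\bibitem{La} T. Laakso, \emph{Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality}, Geom. Funct. Anal. 10 (2000), 111--123.

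\bibitem{LZ1} P. Lahti and X. Zhou, \emph{Quasiconformal and Sobolev mappings in non-Ahlfors regular metric spaces}, arXiv:2106.03602.

\bibitem{LZ2} P. Lahti and X. Zhou, \emph{Metric quasiconformality and Sobolev regularity in non-Ahlfors regular spaces}, arXiv:2109.01260.

\bibitem{MM} G. A. Margulis and G. D. Mostow, \emph{The differential of a quasi-conformal mapping of a Carnot--Carath\'eodory space}, Geom. Funct. Anal. 5 (1995), 402--433.

\bibitem{Me} W. Meyerson, \emph{The Grushin plane and quasiconformal Jacobians}, arXiv:1112.0078.

\bibitem{NSW} A. Nagel, E. M. Stein, and S. Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. 155 (1985), 103--147.

\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, Cambridge University Press, 2002.

\bibitem{Sc} A. Schioppa, \emph{Poincar\'e inequalities for mutually singular measures}, Anal. Geom. Metr. Spaces 3 (2015), 40--45.

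\bibitem{TV} P. Tukia and J. V\"ais\"al\"a, \emph{Quasisymmetric embeddings of metric spaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. 5 (1980), 97--114.

\bibitem{Wi} M. Williams, \emph{Dilatation, pointwise Lipschitz constants, and condition $N$ on curves}, Michigan Math. J. 63 (2014), 687--700.

\end{thebibliography}
\end{document}
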